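\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype,lmodern,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.7,hscale=0.7]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[THE GENUS OF A PLANAR TROPICAL CURVE]{THE GENUS OF A PLANAR TROPICAL CURVE IN $\R^n$ \\ IS AT MOST $n-1$ TIMES THE CLASSICAL GENUS}
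\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for all $d$ and $n$, the maximal genus and the maximal number of vertices of a tropical curve of degree $d$ lying in a tropical plane in $\mathbb R^n$. The maximal genus is $(n-1)(d-1)(d-2)/2$, so the examples of Bertrand, Brugall\'e and L\'opez de Medrano are optimal. Both maxima are attained by smooth curves. The proof rests on an adjunction inequality for curves with arbitrary singularities. For curves which are not planar, we show that the genus exceeds this value by at most $(n-2)(d-1)$.
\end{abstract}

\maketitle

\section{Introduction and statement of the theorems}\label{sec:intro}

Our question comes from the theory of projective curves. An irreducible complex curve of degree $d$ in $\mathbf P^n$ has genus at most $(d-1)(d-2)/2$, and Castelnuovo's theorem improves this to a number $\pi(d,n)$ when the curve spans $\mathbf P^n$ \cite{ACGH}. Yu \cite{Yu} proved that a tropical curve of degree $d$ in $\R^n$ has at most $2(n-1)^2d^2$ vertices, and conjectured the bound $2\pi(d,n)+(n+1)d-2$. Bertrand, Brugall\'e and L\'opez de Medrano \cite{BBL} disproved the conjecture by constructing curves of genus $(n-1)(d-1)(d-2)/2$ which even lie in a tropical plane. They showed that this genus is maximal among planar curves in $\R^3$ having $4d$ unbounded edges, and they left open both the removal of the last assumption and the case $n\ge 4$. We settle the planar problem completely.

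\begin{theorem}\label{thm:main}
Let $G$ be a planar tropical curve of degree $d$ in $\R^n$, where $n\ge2$. Then
\[
g(G)\le (n-1)\frac{(d-1)(d-2)}2,\qquad \#V(G)\le (n-1)d^2-2(n-2)(d-1).
\]
For every $n\ge 2$ and $d\ge1$, some smooth planar tropical curve attains both bounds.
\end{theorem}

Here are the definitions. Put $E=\{0,\dots,n\}$ and identify $\R^n$ with $\R^E/\R(1,\dots,1)$. We denote the standard basis of $\R^E$ by $\e_0,\dots,\e_n$. For $I\subset E$ and $x\in\R^E$ we write $\e_I=\sum_{i\in I}\e_i$ and $x(I)=\sum_{i\in I}x_i$.

\begin{definition}
A \emph{tropical curve} $G\subset \R^n$ is a nonempty finite polyhedral complex of pure dimension one, whose edges $e$ have rational directions and carry positive integer \emph{multiplicities} $w_e$. The \emph{weight} of an oriented edge is $w_e$ times its primitive integral direction. We ask that the outgoing weights at each vertex add up to zero. The set of points of valency at least three is denoted by $V(G)$. The \emph{genus} $g(G)$ is the first Betti number of $G$, and $\chi(G)=b_0(G)-g(G)$.

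An \emph{end} is an unbounded edge oriented towards infinity. The \emph{degree} of $G$ is the sum of $\max_j u_j-u_i$ over the weights $u$ of all the ends; it does not depend on $i\in E$. We call $G$ \emph{smooth} if all multiplicities are $1$, and if every vertex is 3-valent with weights generating a saturated sublattice of $\Z^n$.
\end{definition}

\begin{definition}[see \cite{Speyer,MS}]
A \emph{valuated matroid} of rank $3$ is a function $p$ from the $3$-element subsets of $E$ to $\R\cup\{\infty\}$, not identically $\infty$, such that for every $x\in\R^n$ the sets $B$ minimizing $p(B)+x(B)$ are the bases of a matroid $M_x$. The associated \emph{tropical plane} $L\subset\R^n$ consists of the points $x$ such that, for every $4$-element set $T\subset E$, the maximum of $x_i-p(T\setminus i)$ over $i\in T$ is attained at least twice. A tropical curve is \emph{planar} if it is contained in a tropical plane.
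\end{definition}

Tropical planes are exactly the tropical surfaces of degree one \cite{Fink}. We assume neither the plane nor the curve to be realizable.

\begin{remark}
The bound on $\#V(G)$ is the formula conjectured in \cite{Yu}, with $\pi(d,n)$ replaced by $(n-1)(d-1)(d-2)/2$. The last assertion of Theorem \ref{thm:main} also gives a negative answer to a question in \cite[\S1.2]{BBL}, namely whether the Betti numbers of non-singular tropical varieties of given dimension and degree are bounded independently of the codimension.
\end{remark}

The proof follows the adjunction formula $2g-2=G^2+K\cdot G$. In a tropical plane, Shaw \cite{Shaw} established this formula for curves which are locally of degree one. For other curves it fails in both directions, and local self-intersection numbers may be negative. We bound the failure at each point $v\in G$ by two integers: the \emph{local degree} $\delta_v$, and the \emph{curvature} $\kappa_v$, which plays the role of the local intersection number of $G$ with the canonical divisor.

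\begin{theorem}\label{thm:adjunction}
Let $G$ be a tropical curve of degree $d$ in a tropical plane $L\subset\R^n$. The integers $\delta_v,\kappa_v$ of Definition \ref{def:curvature} satisfy
\begin{equation}\label{eq:ranges}
1\le\delta_v\le d,\qquad \kappa_v\ge0,\qquad \sum_{v\in G}\kappa_v\le (n-2)d,
\end{equation}
and we have
\begin{equation}\label{eq:adjunction}
2-2\chi(G)\le (d-1)(d-2)+\sum_{v\in G}\kappa_v\,\frac{(\delta_v-1)(\delta_v-2)}{\delta_v}.
\end{equation}
\end{theorem}

In particular, the classical bound on the genus holds as soon as the local degree is at most $2$ at all points of positive curvature.

Let us deduce the inequalities of Theorem \ref{thm:main}. The function $(\delta-1)(\delta-2)/\delta$ is non-decreasing on the positive integers, so
\[
2-2\chi(G)\le (n-1)(d-1)(d-2).
\]
This is the genus bound for connected $G$. The general case follows by adding over the components, because $(d-1)(d-2)$ is superadditive. Next, summing the definition of the degree over $i\in E$ shows that $G$ has at most $(n+1)d$ ends. Hence
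\[
\#V(G)\le\sum_{v\in V(G)}(\operatorname{val}(v)-2)\le -2\chi(G)+(n+1)d\le (n-1)d^2-2(n-2)(d-1).
\]

We do not know whether Theorem \ref{thm:main} remains true for curves which are not planar, so the problem posed in \cite{BBL} for arbitrary curves is not completely solved here. We do obtain the exact answer for all curves when the edges are counted with multiplicity.

\begin{theorem}\label{thm:general}
For any connected tropical curve $G$ of degree $d$ in $\R^n$, where $n\ge 2$,
\[
g(G)+\sum_{e\text{ bounded}}(w_e-1)\le (n-1)\frac{(d-1)(d-2)}2+(n-2)(d-1),
\]
where the vertices of $G$ are the points of $V(G)$. Equality is attained for all $n$ and $d$.
\end{theorem}

The right-hand side is the Castelnuovo number $\pi((n-1)d,n)$.

Theorem \ref{thm:adjunction} is proved in two steps. The global step (Sections \ref{sec:curvature}--\ref{sec:sharing}) reduces it to an inequality at a single point, and the local step (Section \ref{sec:local}) proves this inequality for every matroid of rank $3$. The strategy of combining the self-intersection number with Pick's formula is that of \cite{BBL} for $n=3$. The formula for local self-intersections is taken from Brugall\'e and Shaw \cite{BS}, and Newton polygons of coordinate projections were used to study curves in tropical planes in \cite{BS,GSW}. Theorem \ref{thm:general} is proved in Section \ref{sec:general}, and the extremal curves are constructed in Section \ref{sec:examples}.

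\section{Local degree and curvature}\label{sec:curvature}

In this section we define $\delta_v$ and $\kappa_v$ and prove \eqref{eq:ranges}. Up to the end of Section \ref{sec:local}, we fix a curve $G$ of degree $d$ in the tropical plane $L$ of a valuated matroid $p$. Points of $\R^n$ are represented by vectors with $x_0=0$, while weights are represented by integral vectors whose largest coordinate is $0$.

We first recall the local structure of $L$ (compare \cite{AK,Speyer}).

\begin{lemma}\label{lem:circuit}
Let $v\in L$, let $B$ be a basis of $M_v$, let $l\notin B$, and let $K$ be the circuit of $M_v$ contained in $B\cup l$. There are $c_i\in[0,\infty]$, vanishing exactly for $i\in K$, such that for every $y\in L$ the maximum
\[
\max_{i\in B\cup l}\,(y_i-v_i-c_i)
\]
is attained at least twice.
\end{lemma}
\begin{proof}
Put $T=B\cup l$ and $c_i=p(T\setminus i)+v(T\setminus i)-p(B)-v(B)$. Then $c_i=0$ if and only if $T\setminus i$ is a basis of $M_v$, that is, if and only if $i\in K$. The numbers $y_i-v_i-c_i$ and $y_i-p(T\setminus i)$ differ by a constant independent of $i$.
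\end{proof}

A \emph{germ} at $v\in G$ is a direction in which $G$ leaves $v$. We identify it with its weight $u$.

\begin{corollary}\label{cor:flats}
Let $v\in G$.
\begin{enumerate}[(i)]
\item The matroid $M_v$ has no loops.
\item For $y\in L$, the set of indices $i$ at which $y_i-v_i$ is not maximal is a proper flat of $M_v$. In particular, the maximum is attained on every basis of $M_v$.
\item For a germ $u$ at $v$ and $c\in\R$, the set $\{i\mid u_i\le c\}$ is a flat of $M_v$.
\end{enumerate}
\end{corollary}
\begin{proof}
Every circuit arises as in Lemma \ref{lem:circuit}, and a set is a flat if and only if no circuit has exactly one element outside it. Apply the lemma to the points $v$, $y$ and $v+tu$ respectively, with $t>0$ small.
\end{proof}

We call the flats of rank $1$ \emph{atoms} and those of rank $2$ \emph{coatoms}. By Corollary \ref{cor:flats}, each germ at $v$ has the form
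\[
u=-a\,\e_P-b\,\e_F,\qquad a,b\in\Z_{\ge0},
\]
for an atom $P$ and a coatom $F\supset P$ of $M_v$. The pair $(a,b)$ is unique and is called the \emph{type} of $u$. The germ determines $P$ if $a>0$, and it determines $F$ if $b>0$; only in these cases do we speak of its atom or its coatom. The data of a germ $u'$ are denoted by $a',b',P',F'$.

\begin{definition}\label{def:curvature}
The \emph{local degree} $\delta_v$ and the \emph{curvature} $\kappa_v$ of $G$ at $v$ are defined by
\[
\sum_u u=-\delta_v\,\e_E,\qquad \kappa_v=\sum_u(a+2b)-3\delta_v,
\]
where $u$ runs over the germs at $v$.
\end{definition}

Clearly $\delta_v\ge1$. For any basis $B$ of $M_v$ we have $3\delta_v=-\sum_u u(B)$, and therefore
\begin{equation}\label{eq:kappa}
\kappa_v=\sum_u\Big(a\,\big(1-|P\cap B|\big)+b\,\big(2-|F\cap B|\big)\Big)\ge0 .
\end{equation}

We now subdivide $G$, so that $M_x$ is constant on the interior of each edge and each edge has an endpoint. The vertices of this subdivision are called \emph{nodes}. For each edge $e$ we choose a basis $B_e$ of the matroid attached to its interior. If $u$ is a germ of $e$ at a point $v$, then $B_e$ minimizes $u(B)$ among the bases of $M_v$. So the values of $u$ on $B_e$ are
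\begin{equation}\label{eq:values}
-a-b,\quad -b,\quad 0 .
\end{equation}
It follows that reversing the orientation of an edge changes its type from $(a,b)$ to $(b,a)$. In particular $\kappa_v=0$ unless $v$ is a node.

\begin{proposition}\label{prop:curvature}
We have $\sum_v\kappa_v=\sum_{\mathrm{ends}}(a+2b)-3d\le(n-2)d$.
\end{proposition}
\begin{proof}
By \eqref{eq:values}, $\kappa_v$ is the sum of $3u_0-u(B_e)$ over the germs at $v$. This expression is a linear form on $\R^n$, so the two germs of a bounded edge cancel. The ends contribute $\sum(a+2b)-3d$. Finally,
\[
\sum_{\mathrm{ends}}(a+2b)\le-\sum_{\mathrm{ends}}u(E)=(n+1)d .\qedhere
\]
\end{proof}

For a piecewise affine function $f$ on $G$, let $\ord_y f$ be the sum of the derivatives of $f$ along the germs at $y$. Fix $v\in G$ and consider
\[
h(y)=\max_{i\in E}\,(y_i-v_i).
\]
The orders of $h$ are non-negative by convexity and balancing. Their sum is the sum of the slopes of $h$ at infinity, which is $d$. Since $\ord_vh=\delta_v$, we get $\delta_v\le d$, and \eqref{eq:ranges} is proved. The next lemma locates the remaining $d-\delta_v$ zeros of $h$.

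\begin{lemma}\label{lem:far}
If $y\ne v$ and $\ord_yh>0$, then $P(y)=\{i\mid y_i-v_i<h(y)\}$ is an atom of $M_v$.
\end{lemma}
\begin{proof}
It is a flat by Corollary \ref{cor:flats}, and it is nonempty because $y\neq v$. Since $\ord_yh>0$, the balancing condition shows that some germ at $y$ is not constant on $E\setminus P(y)$. For a point $y'$ close to $y$ on this germ, $P(y')$ is a proper flat strictly containing $P(y)$. So $P(y)$ has rank $1$.
\end{proof}

For each atom $P$ of $M_v$, let $\mu_P$ be the sum of $\ord_yh$ over the points $y\neq v$ with $P(y)=P$. Then
\begin{equation}\label{eq:mu}
\sum_P\mu_P=d-\delta_v .
\end{equation}

\section{Interpretation of the self-intersection as a sum of slopes}\label{sec:slopes}

In this section we bound the sum of the local self-intersection numbers of $G$. For a germ $u$ at $v$, put $\gamma(u)=0$ if $b=0$, and otherwise
\[
\gamma(u)=\sum_{u':\,F'=F}bb'+\sum_{u':\,P'=P,\ F'=F}\min(ab',a'b).
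\]
Here $u'$ runs over the germs at $v$, including $u$, and the second sum is zero if $a=0$. The \emph{local self-intersection number} is
\[
G_v^2=\delta_v^2-\sum_u\gamma(u).
\]

\begin{proposition}\label{prop:bezout}
We have $\displaystyle\sum_{\mathrm{nodes}}G_v^2\le d^2-\sum_{\mathrm{ends}}b(a+b)$.
\end{proposition}

This is a form of B\'ezout's theorem in $L$. We derive it from the duality between curves in $\R^2$ and Newton polygons \cite{Mikhalkin}, which we recall first.

Let $B=\{i,j,k\}$ be a basis of $M_v$ for some $v\in G$. Push $G$ forward to $\R^B/\R(1,1,1)$, by projecting the weights and adding those which overlap. By Corollary \ref{cor:flats}(ii), the result has degree $d$. It is the corner locus of a convex function
\[
\Phi_B(x)=\max_\nu\big(\lambda_\nu+\langle\nu,x\rangle\big),\qquad \nu\in\Z_{\ge0}^B,\quad \nu_i+\nu_j+\nu_k=d,
\]
whose Newton polygon $\Delta$ meets all three sides of the triangle of size $d$. We need two facts.

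\begin{enumerate}[(A)]
\item For generic $x$, the function $h_x(y)=\max_{l\in B}(y_l-x_l)$ on $G$ has its corners inside edges. At each corner, exactly one index of $B$ fails to attain the maximum, and we say that the corner \emph{omits} it. The $i$-th coordinate of the gradient $\nu(x)$ of $\Phi_B$ at $x$ is the total order of the corners omitting $i$. Indeed, these corners project to the points where the ray $x-\R_{\ge0}\e_i$ meets the projected curve. Along this ray, $\nu_i$ drops by $|u_j-u_k|$ for each edge of weight $u$ that is crossed, and it is eventually $0$.

\item In the coordinates $(\nu_i,\nu_j)$, the part of $\partial\Delta$ facing the origin is a convex chain joining the two axes. It is made of the vectors $(u_k-u_j,\,u_i-u_k)$, one for each end $u$ with $u_i,u_j<u_k$. Summing over these ends, we get for $\alpha,\beta\ge0$
\[
\min_{\nu\in\Delta}(\alpha\nu_i+\beta\nu_j)=\sum_u\min\big(\alpha(u_k-u_j),\,\beta(u_k-u_i)\big).
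\]
\end{enumerate}

The same facts hold for the star of $G$ at $v$, with $\delta_v$ in place of $d$. We denote the corresponding polygon by $\Delta_{v,B}$. By Corollary \ref{cor:flats}(iii), the germs at $v$ with $u_i,u_j<u_k$ are precisely those whose coatom is spanned by $i$ and $j$.

\begin{proof}[Proof of Proposition \ref{prop:bezout}]
For the germ $u$ of an edge $e$ at a node $v$, let $J(u)$ be the derivative along $u$ at $v$ of the convex function $\Phi_{B_e}-d\,x_0$ on $\R^n$. Lemma \ref{lem:slope} below states that
\[
J(u)=-\gamma(u)+\sum_Q\mu_Q\,u_Q-d\,u_0 ,
\]
where $Q$ runs over the atoms of $M_v$ and $u_Q$ is the value of $u$ on $Q$. Adding over the germs at $v$ and using \eqref{eq:mu}, we obtain
\[
\sum_uJ(u)=-\sum_u\gamma(u)-(d-\delta_v)\delta_v+d\,\delta_v=G_v^2 .
\]

By convexity, the values of $J$ on the two germs of a bounded edge have non-positive sum. For an end, $J(u)$ is at most the slope at infinity, which is $\max_{\nu\in\Delta}\langle\nu,u\rangle-d\,u_0$. Apply (B) with $(\alpha,\beta)=(a+b,b)$, according to \eqref{eq:values}, and keep only the term of the end itself. This gives $J(u)\le-b(a+b)-d\,u_0$. The sum of $-u_0$ over the ends is $d$, and the proposition follows.
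\end{proof}

\begin{lemma}\label{lem:slope}
Let $u$ be the germ of an edge $e$ at a node $v$, and let $B=B_e$. The derivative of $\Phi_B$ along $u$ at $v$ equals $-\gamma(u)+\sum_Q\mu_Qu_Q$.
\end{lemma}
\begin{proof}
Take a generic vector $\xi$ close to $u$, and put $x=v+t\xi$ with $t>0$ small. The derivative is $\langle\nu(x),u\rangle$. By (A), this is a sum over the corners of $h_x$, in which a corner omitting $i$ contributes its order times $u_i$.

By Corollary \ref{cor:flats}(ii), we have $h_v=h$ on $G$. At a point of an edge where $h$ is affine, all the indices attaining the maximum have the same slope, so $h_x$ has this slope too when $x$ is close to $v$. Hence the corners of $h_x$ lie near the points $y$ with $\ord_yh>0$, and those near $y$ have total order $\ord_yh$.

The corners near $v$ contribute $\max\{\langle\nu,u\rangle\mid\nu\in\Delta_{v,B}\}$. Write $B=\{i,j,k\}$ in the order of \eqref{eq:values}. If $b=0$, the contribution is $0$. If $b>0$, then $i$ and $j$ span $F$, and we apply (B) with $(\alpha,\beta)=(a+b,b)$. The term of a germ $u'$ with coatom $F$ is
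\[
\min\big((a+b)b',\,b(a'+b')\big)=bb'+\min(ab',a'b)
\]
if $a'>0$ and $i\in P'$, and it is $bb'$ otherwise. So the corners near $v$ contribute $-\gamma(u)$.

Now let $y\ne v$ with $\ord_yh>0$, and put $Q=P(y)$. It remains to show that if a corner near $y$ omits $i$, then $u_i=u_Q$. If $B$ meets $Q$, the omitted index is the element of $B\cap Q$, and we are done.

Otherwise, choose $l\in Q$, let $K$ be the circuit in $B\cup l$, and put $K'=K\setminus l$. We have $u_l\ge\max_{K'}u$, because $B$ minimizes $u(B)$. Equality holds, because the maximum of $u$ on $K$ is attained twice by Corollary \ref{cor:flats}(iii). So it suffices to show that $i\in K'$ and $\xi_i=\max_{K'}\xi$.

Let $y'$ be the corner, put $z=y'-v$, and let $j,k$ be the other two indices of $B$. Then
\[
z_j-t\xi_j=z_k-t\xi_k>z_i-t\xi_i .
\]
Since $\xi$ is generic, we may assume that $\xi_j>\xi_k$, and thus $z_j>z_k$. At the point $y$, the vector $y-v$ is constant on $B$ and smaller at $l$. As $y'$ is close to $y$, Lemma \ref{lem:circuit} implies that the maximum of $z$ on $K'$ is attained twice. It must be attained at $i$ and at one more index $j'$, where $j'=j$ if $j\in K'$, and $j'=k$ otherwise. From $z_i=z_{j'}$ we get $\xi_i>\xi_{j'}$. Therefore $\xi_i=\max_{K'}\xi$.
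\end{proof}

\section{Sharing the edges between the nodes}\label{sec:sharing}

In this section we reduce \eqref{eq:adjunction} to a local statement. The usual computation of $\chi(G)$ divides each edge equally between its endpoints. For multiple edges we use an unequal division. The \emph{share} of a germ of type $(a,b)$ is
\[
s(u)=\begin{cases}a&\text{if }b=0,\\ 2-b&\text{if }a=0,\\ 1&\text{if }ab>0.\end{cases}
\]
The \emph{defect} of a node $v$ is
\[
D_v=\sum_us(u)-2-G_v^2-\kappa_v .
\]

\begin{proposition}\label{prop:defect}
We have $2-2\chi(G)\le(d-1)(d-2)+\sum_{\mathrm{nodes}}D_v$.
\end{proposition}
\begin{proof}
The two germs of a bounded edge have types $(a,b)$ and $(b,a)$, so their shares add up to $2$. Together with Propositions \ref{prop:curvature} and \ref{prop:bezout}, this gives
\begin{align*}
-2\chi(G)&=\sum_{\mathrm{nodes}}\Big(\sum_us(u)-2\Big)-\sum_{\mathrm{ends}}s(u)\\
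&\le\sum_{\mathrm{nodes}}D_v+d^2-3d+\sum_{\mathrm{ends}}\big(a+2b-s(u)-b(a+b)\big).
\end{align*}
In the three cases defining $s$, the term of an end is $0$, $-(b-1)(b-2)$ and $-(b-1)(a+b-1)$ respectively. None of these is positive.
\end{proof}

\section{Bound on the defect by the curvature}\label{sec:local}

In this section we fix a node $v$, drop it from the notation, and put
\[
\theta=\frac{(\delta-1)(\delta-2)}\delta\ge\max(0,\delta-3).
\]
In view of Proposition \ref{prop:defect}, the following statement completes the proof of Theorem \ref{thm:adjunction}.

\begin{proposition}\label{prop:local}
We have $D\le\theta\kappa$.
\end{proposition}

We group the germs at $v$ according to their flats. For an atom $P$, let $\alpha_P$ be the sum of $a$ over the germs with atom $P$. For a coatom $F$, let $m_F$ be the sum of $b$ over the germs with coatom $F$. Let $w_F$ be the multiplicity of the germ in the direction $-\e_F$, or $0$ if there is no such germ. The definition of $\delta$ says that
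\begin{equation}\label{eq:balancing}
\alpha_P+\sum_{F\supset P}m_F=\delta\qquad\text{for every atom }P .
\end{equation}
In particular, $m_F=\delta$ implies $w_F=\delta$. We call $F$ \emph{heavy} if $m_F>\delta/2$. By \eqref{eq:balancing}, distinct heavy coatoms are disjoint.

For $P\subset F$, let $R_{PF}$ be the set of germs with $ab>0$, atom $P$ and coatom $F$. Let $a_{PF}$ and $b_{PF}$ be the sums of $a$ and of $b$ over $R_{PF}$, and put
\[
y_{PF}=\sum_{u,u'\in R_{PF}}\min(ab',a'b)+\#R_{PF}-a_{PF}-b_{PF}.
\]
Write $t_+=\max(t,0)$. Substituting the definitions of $G_v^2$ and $\kappa$, and using $m_F=w_F+\sum_Pb_{PF}$, we find
\begin{equation}\label{eq:D}
\begin{aligned}
D+(\delta-1)(\delta-2)&=\sum_u\big(\gamma(u)+s(u)-a-2b\big)\\
&=\sum_F\Big(m_F(m_F-1)-2(w_F-1)_++\sum_{P\subset F}y_{PF}\Big).
\end{aligned}
\end{equation}

Let $B$ be a basis of $M_v$, to be chosen later. The three coatoms containing two elements of $B$ are called its \emph{sides}. We put
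\[
Y_F=m_F(m_F-1)-2(w_F-1)_++\sum_{P\subset F,\ P\cap B\neq\emptyset}y_{PF},\qquad Z_P=\sum_{F\supset P}y_{PF}.
\]
Note that $Y_F=0$ if $m_F=0$.

\begin{proof}[Proof of Proposition \ref{prop:local}]
The estimates we need are proved in Lemmas \ref{lem:sides} and \ref{lem:others} below. By \eqref{eq:kappa}, \eqref{eq:D} and Lemma \ref{lem:sides},
\begin{equation}\label{eq:terms}
D-\theta\kappa\le\sum_{P\cap B=\emptyset}\big(Z_P-\theta\alpha_P\big)+\sum_{F\text{ not a side}}\Big(Y_F-\theta\,\big(2-|F\cap B|\big)\,m_F\Big).
\end{equation}
By Lemma \ref{lem:others}(i) and (ii), a term on the right can be positive only if it belongs to a heavy coatom $F$ with $|F\cap B|=1$ and $m_F<\delta$. Such a term is at most $\theta$.

If there is no heavy coatom, any basis will do. If there is exactly one, we choose $B$ so that it is a side.

Suppose that there are two heavy coatoms $F_1\neq F_2$. We form $B$ from two independent elements of $F_1$ and one element $k$ of $F_2$. All other heavy coatoms are disjoint from $B$, so only the term of $F_2$ can be positive. We may therefore assume that $m_{F_2}<\delta$, and it suffices to find another term of \eqref{eq:terms} which is at most $-\theta$.

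Choose an atom $P\subset F_2$ not containing $k$; it is disjoint from $B$. If $\alpha_P>0$, the term of $P$ is at most $-\theta$ by Lemma \ref{lem:others}(i). If $\alpha_P=0$, then \eqref{eq:balancing} provides a coatom $F\ne F_2$ with $P\subset F$ and $m_F>0$. It meets $F_2$, so it is not heavy, and in particular $F\neq F_1$. It does not contain $k$, because $P$ and $k$ span $F_2$. Hence $F\cap B$ is either empty or a single element of $F_1$. In the first case, the term of $F$ is at most $-\theta m_F$ by Lemma \ref{lem:others}(ii). In the second case, it is at most $-\theta$ by Lemma \ref{lem:others}(iii).
\end{proof}

\begin{lemma}\label{lem:sides}
The sum of $Y_F$ over the three sides of $B$ is at most $(\delta-1)(\delta-2)$.
\end{lemma}
\begin{proof}
Let $\Delta=\Delta_{v,B}$. We write $\Area$ for twice the Euclidean area and $\Per$ for the lattice perimeter, the boundary of a segment being traversed twice. The polygon $\Delta$ is obtained from the triangle of size $\delta$ by cutting off three corners, possibly empty, one for each side $F$ of $B$. They are described by fact (B) of Section \ref{sec:slopes}. Let $P$ run over the two atoms of $F$ which meet $B$. Then the corner of $F$ has area
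\[
m_F^2+\sum_P\sum_{u,u'\in R_{PF}}\min(ab',a'b).
\]
Cutting it off removes the length $2m_F+\sum_Pa_{PF}$ from the boundary of the triangle, and inserts a chain of length
\[
m_F-\sum_Pb_{PF}+\sum_P\sum_{u\in R_{PF}}\gcd(a,b).
\]
Let $R$ be the union of the six sets $R_{PF}$ involved. It consists of the germs taking three distinct values on $B$. We obtain
\begin{multline*}
(\delta-1)(\delta-2)-\sum_{\text{sides}}Y_F\\
=\big(\Area\Delta-\Per\Delta+2\big)+2\sum_{\text{sides}}(w_F-1)_++\sum_{u\in R}\big(\gcd(a,b)-1\big).
\end{multline*}
If $\Delta$ is two-dimensional, the first term on the right is non-negative by Pick's formula.

Otherwise $\Delta$ is a segment of some lattice length $w\ge1$, and the first term is $-2(w-1)$. If the segment is parallel to an edge of the triangle, it is that whole edge, since it meets all three edges. Then $w=\delta$ and some side $F$ has $m_F=\delta$. So $w_F=w$, and the second term compensates.

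If the segment is not parallel to an edge of the triangle, every germ with nonzero projection belongs to $R$. A germ in $R$ is determined by the direction of its projection, because this direction determines its atom, its coatom and the ratio $a:b$. So $R$ consists of two germs of multiplicity $w$, and the third term compensates.
\end{proof}

\begin{lemma}\label{lem:others}
Let $P$ be an atom, and let $F$ be a coatom which is not a side, with $m=m_F>0$.
\begin{enumerate}[(i)]
\item We have $Z_P\le\theta\,(\alpha_P-1)_+$.
\item We have $Y_F\le\theta(m+1)$. If $m\le\delta/2$ or $m=\delta$, then $Y_F\le\theta m$.
\item If $F\cap B$ is a single element, lying in a heavy coatom $F_1\ne F$, then $Y_F\le\theta(m-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider any flag $P\subset F'$ with $r=\#R_{PF'}\ge1$. Distinct germs of $R_{PF'}$ have distinct ratios $a:b$, so $2\min(ab',a'b)\le ab'+a'b-1$ for each of the $\binom r2$ pairs. As $r-\binom r2\le1$, we get
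\begin{equation}\label{eq:y}
y_{PF'}\le(a_{PF'}-1)(b_{PF'}-1).
\end{equation}

(i) If $a_{PF'}\ge2$, then $b_{PF'}-1\le\delta-3\le\theta$ by \eqref{eq:balancing}. So $y_{PF'}\le\theta(a_{PF'}-1)$ whenever $R_{PF'}$ is nonempty. Now add over $F'$.

(ii) If $m=\delta$, then $w_F=\delta$ and $Y_F=(\delta-1)(\delta-2)=\theta m$. Assume that $m<\delta$. At most one atom $Q\subset F$ meets $B$. Put $\alpha=\alpha_Q$, or $\alpha=0$ if there is no such atom. By \eqref{eq:y},
\begin{equation}\label{eq:Y}
Y_F\le(m-1)\big(m+(\alpha-1)_+\big).
\end{equation}
Since $m+\alpha\le\delta$ and $m<\delta$, it follows that
\[
Y_F\le(m-1)(\delta-1)=\theta m+\frac{(\delta-1)(2m-\delta)}\delta .
\]
The last fraction is at most $\theta$, and it is non-positive if $m\le\delta/2$.

(iii) Here \eqref{eq:balancing} gives $m+\alpha\le\delta-m_{F_1}\le(\delta-1)/2$. If $m=1$, the claim follows from \eqref{eq:Y}. If $m\ge2$, then $\delta\ge5$, so $m+\alpha\le\delta-3\le\theta$, and we conclude by \eqref{eq:Y} again.
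\end{proof}

\section{Curves which are not planar}\label{sec:general}

In this section we prove the inequality of Theorem \ref{thm:general}. Having no surface in which to intersect the curve with itself, we use the Minkowski difference of the curve with itself (see \cite{Fink} for Minkowski sums of tropical cycles).

It is convenient to allow balanced graphs $\Gamma$ which are mapped to $\R^n$ without being embedded. For generic $\epsilon\in\R^E$, consider the pairs $(x,y)\in\Gamma\times\Gamma$ such that the maximum of
\[
z_l=x_l-y_l+\epsilon_l,\qquad l\in E,
\]
is attained at three indices $i,j,k$. If $x$ and $y$ lie on edges of weights $u$ and $u'$, we give the pair the multiplicity
\[
\big|(u_j-u_i)(u'_k-u'_i)-(u_k-u_i)(u'_j-u'_i)\big| .
\]
Let $N(\Gamma)$ be the sum of these multiplicities. It is the intersection number of two tropical cycles: the push-forward of $\Gamma\times\Gamma$ under $(x,y)\mapsto x-y$, and a generic translate of the standard tropical linear space of codimension $2$. So it does not depend on $\epsilon$ \cite{AR}. Taking $\epsilon$ small, we see that
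\begin{equation}\label{eq:stars}
N(\Gamma)\ge\sum_vN(\Gamma_v),
\end{equation}
where $\Gamma_v$ is the star of the vertex $v$.

\begin{lemma}\label{lem:star}
If the weights at $v$ span a space of dimension at least $2$, then $N(\Gamma_v)\ge\sum_{e\ni v}w_e-2$.
\end{lemma}
\begin{proof}
Let $\Sigma_l$ be the projection of $\Gamma_v$ to the coordinates $0,\dots,l$, with the contracted rays removed. We order the coordinates so that $\Sigma_2$ spans the plane. Then $N(\Sigma_2)$ is the self-intersection number of $\Sigma_2$, which is the normalized area of its Newton polygon. By Pick's formula it is at least $\sum w_e-2$, the sum being over the rays of $\Sigma_2$.

To pass from $\Sigma_{l-1}$ to $\Sigma_l$, keep $\epsilon_0,\dots,\epsilon_{l-1}$ and take $\epsilon_l$ very negative. All the old pairs persist, with their multiplicities. A ray $e$ which is new in $\Sigma_l$ has weight $\pm q\,\e_l$ with $q\ge w_e$. Suppose that the sign is $+$. The function $\max_{i<l}(\epsilon_i-y_i)$ has positive total order on $\Sigma_{l-1}$, so it has a corner $y$ inside a ray. A unique point $x\in e$ makes $z_l$ equal to this maximum, and the new pair $(x,y)$ has multiplicity at least $q$. For the sign $-$, exchange the roles of $x$ and $y$. Thus each new ray $e$ increases $N$ by at least $w_e$.
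\end{proof}

\begin{lemma}\label{lem:total}
If $\Gamma$ has degree $d$ and every end has one of the directions $-\e_0,\dots,-\e_n$, then $N(\Gamma)=(n-1)d^2$.
\end{lemma}
\begin{proof}
The ends in each direction have total multiplicity $d$. Represent the points of $\Gamma$ so that all coordinates stay bounded, except for the $i$-th one along the ends of direction $-\e_i$. Take $\epsilon_0\gg\epsilon_1\gg\dots\gg\epsilon_n$. Up to bounded errors, $x$ can lower one of the numbers $\epsilon_l$, and $y$ can raise one. A triple maximum therefore requires $x$ to lower $\epsilon_0$ to the level of $\epsilon_1$, and $y$ to raise some $\epsilon_k$ with $k\ge2$ to that level. Each pair of ends with directions $-\e_0$ and $-\e_k$ does this exactly once, and contributes the product of its multiplicities.
\end{proof}

Now let $G$ be as in Theorem \ref{thm:general}, and denote the left-hand side of the inequality by $g^+$. We may assume that $G$ has a vertex. Then
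\begin{equation}\label{eq:gplus}
2g^+-2=\sum_v\Big(\sum_{e\ni v}w_e-2\Big)-\sum_{\mathrm{ends}}w_e .
\end{equation}
Suppose that an end $e$, of weight $u$ with $\max_iu_i=0$, has none of the directions $-\e_i$. Cut it at a new vertex, and continue it by the rays of weights $u_i\e_i$ for all $i$ with $u_i<0$. This preserves the degree and increases the right-hand side of \eqref{eq:gplus} by $2w_e-2\ge0$. After treating all such ends, we have a graph to which Lemmas \ref{lem:star} and \ref{lem:total} apply. By \eqref{eq:stars},
\[
2g^+-2\le(n-1)d^2-(n+1)d ,
\]
which is the inequality of Theorem \ref{thm:general}.

\section{Examples of tropical curves with maximal genus}\label{sec:examples}

We finally show that our bounds are attained. The examples are chains of $n-1$ plane curves, each of genus $(d-1)(d-2)/2$. The curves of \cite{BBL} already attain the genus bound, but they are singular for $n\ge3$. The point of the first construction is to avoid singularities.

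Let $d\ge2$. For $2\le j\le n$, let $C_j$ be a smooth tropical curve in $\R^2$, with coordinates $(t,s)$, whose Newton polygon has the vertices $(p_j,0)$, $(q_j,0)$, $(0,d)$, where
\[
p_2=0,\quad p_j=1\ \text{ for }j>2,\qquad q_n=d,\quad q_j=d-1\ \text{ for }j<n .
\]
(When $d=2$ and $2<j<n$, the curve $C_j$ is a straight line.) By Pick's formula, each $C_j$ has genus $(d-1)(d-2)/2$. For $j<n$ it has a single end of weight $(d,d-1)$, which we cut off at a point $r_j$. For $j>2$ it has a single end of weight $(-d,-1)$, which we cut off at a point $l_j$. We take these points so far out that, on the truncated curve,
\begin{enumerate}[(i)]
\item $t$ and $s$ attain their maxima at $r_j$ and nowhere else, if $j<n$;
\item $-t$ and $s-t$ attain their maxima at $l_j$ and nowhere else, if $j>2$.
\end{enumerate}

Embed the truncated curve $C_j$ in $\R^n$ by
\[
(t,s)\longmapsto t\,\e_{\{1,\dots,j-1\}}+s\,\e_j+\text{constant},
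\]
choosing the constants so that $r_j$ and $l_{j+1}$ have the same image $v_j$. The two outgoing weights at $v_j$ add up to $\e_j+\e_{j+1}$. We balance them by attaching a \emph{fork}: a segment of weight $-\e_j-\e_{j+1}$, followed by two rays of weights $-\e_j$ and $-\e_{j+1}$. Call the resulting curve $G$.

\begin{proposition}\label{prop:example}
The curve $G$ is smooth and planar, has degree $d$, and attains both bounds of Theorem \ref{thm:main}.
\end{proposition}
\begin{proof}
For $2\le j<n$, let $H_j$ be the tropical hyperplane on which the maximum of $x_i-(v_j)_i$ over $i\in\{0,1,j,j+1\}$ is attained at least twice. By (i) and (ii), at a point of $G$ other than $v_j$ the maximum is attained exactly
\begin{itemize}
\item at $0$ and $j+1$, on the part of the chain before $v_j$;
\item at $1$ and $j$, on the part of the chain after $v_j$;
\item at $0$ and $1$, on the fork at $v_j$.
\end{itemize}
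This shows first that the plane curves and the forks meet only at the points $v_j$. It also shows that $H_2,\dots,H_{n-1}$ intersect transversally at all other points of $G$. So $G$ lies in their stable intersection. The latter is the tropicalization of an intersection of $n-2$ hyperplanes with generic coefficients of prescribed valuations \cite[Theorem 3.6.1]{MS}, and hence is a tropical plane.

All vertices are 3-valent and all multiplicities are $1$. At $v_j$, the weights $\e_j+\e_{j+1}$ and $d\,\e_{\{1,\dots,j\}}+\e_{j+1}$ generate a saturated lattice, because $d$ and $d-1$ occur, up to sign, among their $2\times2$ minors. So $G$ is smooth. It has $d$ ends in each direction $-\e_i$, and its genus is $(n-1)(d-1)(d-2)/2$. The number of its vertices is therefore
\[
2g(G)-2+(n+1)d=(n-1)d^2-2(n-2)(d-1).\qedhere
\]
\end{proof}

\begin{example}
The following variant is modelled on the cubic of genus $2$ in \cite{BBL}. Let $d\ge1$. Take each $C_j$ dual to a regular triangulation of the full triangle of size $d$, whose vertices are the three corners and all the interior lattice points. Cut the ends of weights $(d,d)$ and $(-d,0)$, and glue as above. No fork is needed, because consecutive curves are now joined by a straight edge of multiplicity $d$. The same hyperplanes $H_j$ show that the resulting curve is planar. It has genus $(n-1)(d-1)(d-2)/2$ and contains $n-2$ bounded edges of multiplicity $d$, so it attains the bound of Theorem \ref{thm:general}. For $d=1$ it is a smooth tropical line with $n-1$ vertices, which is the remaining case of Theorem \ref{thm:main}.
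\end{example}

\begin{thebibliography}{10}

\bibitem{AR}
Lars Allermann and Johannes Rau.
\newblock First steps in tropical intersection theory.
\newblock {\em Math. Z.}, 264(3):633--670, 2010.

\bibitem{ACGH}
E.~Arbarello, M.~Cornalba, P.~A. Griffiths, and J.~Harris.
\newblock {\em Geometry of algebraic curves. Vol. I}.
\newblock Springer-Verlag, New York, 1985.

\bibitem{AK}
Federico Ardila and Caroline Klivans.
\newblock The Bergman complex of a matroid and phylogenetic trees.
\newblock {\em J. Combin. Theory Ser. B}, 96(1):38--49, 2006.

\bibitem{BBL}
Beno\^it Bertrand, Erwan Brugall\'e, and Luc\'ia L\'opez de Medrano.
\newblock Planar tropical cubic curves of any genus, and higher dimensional generalisations.
\newblock {\em Enseign. Math.}, 64:415--457, 2018.

\bibitem{BS}
Erwan Brugall\'e and K.~Shaw.
\newblock Obstructions to approximating tropical curves in surfaces via intersection theory.
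\newblock {\em Canad. J. Math.}, 67(3):527--572, 2015.

\bibitem{Fink}
Alex Fink.
\newblock Tropical cycles and Chow polytopes.
\newblock {\em Beitr. Algebra Geom.}, 54(1):13--40, 2013.

\bibitem{GSW}
Andreas Gathmann, Kirsten Schmitz, and Anna~Lena Winstel.
\newblock The realizability of curves in a tropical plane.
\newblock {\em arXiv preprint arXiv:1307.5686}, 2013.

\bibitem{MS}
Diane Maclagan and Bernd Sturmfels.
\newblock {\em Introduction to tropical geometry}, volume 161 of {\em Graduate Studies in Mathematics}.
\newblock American Mathematical Society, Providence, RI, 2015.

\bibitem{Mikhalkin}
Grigory Mikhalkin.
\newblock Enumerative tropical algebraic geometry in $\mathbb R^2$.
\newblock {\em J. Amer. Math. Soc.}, 18(2):313--377, 2005.

\bibitem{Shaw}
K.~Shaw.
\newblock Tropical surfaces.
\newblock {\em arXiv preprint arXiv:1506.07407}, 2015.

\bibitem{Speyer}
David~E. Speyer.
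\newblock Tropical linear spaces.
\newblock {\em SIAM J. Discrete Math.}, 22(4):1527--1558, 2008.

\bibitem{Yu}
Tony~Yue Yu.
\newblock The number of vertices of a tropical curve is bounded by its area.
\newblock {\em Enseign. Math.}, 60:257--271, 2014.

\end{thebibliography}

\end{document}
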